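\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\As}{\mathsf A}
\newcommand{\Cs}{\mathsf C}
\newcommand{\Rs}{\mathsf R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Xb}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Cone}{Cone}
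\DeclareMathOperator{\DPic}{DPic}

\begin{document}

\title[A derived Torelli theorem]{A derived Torelli theorem for holomorphic noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block's form of Mukai duality relates a noncommutative complex torus to a gerbe on the dual torus. We determine all dualities of this kind, for tori which may be noncommutative and gerby at once. Every invertible nuclear Fr\'echet kernel between two such tori is perfect, and induces an isometry of their generalized complex lattices. The kernels inducing a given isometry form a single orbit under shifts, translations and flat line bundles. This extends the theorems of Orlov and Polishchuk from abelian varieties to arbitrary complex tori with arbitrary real deformation parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is a finiteness theorem for the categories of Fr\'echet modules introduced by Block \cite{Bl1,Bl2}: over a noncommutative torus, an integral kernel which has an inverse is automatically perfect. The second is to use this to find all dualities of Mukai type between holomorphic noncommutative tori and gerbes.

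Let $V/\Lambda$ be a complex torus of dimension $g$. Mukai duality \cite{Mu} exchanges its gerby deformations with the noncommutative deformations of the dual torus. For formal deformations this is proved in \cite{BBP}. The main theorem of \cite{Bl2} treats actual values of the parameter, by means of two bimodules whose composites are compared with the diagonal; see also \cite{BD}, and \cite{PS} for $g=1$.

The two sides of that theorem belong to one family of curved DGAs $\As=(V,\Lambda,\theta,B)$. The product is deformed by a real bivector $\theta$, and the curvature is given by a constant $(0,2)$-form $B$. To $\As$ one attaches a lattice $\Gamma$ of rank $4g$, with a quadratic form $q$ and an orthogonal complex structure $\Jc$ on $\Gamma_\R$. An isomorphism of such triples is called a Hodge isometry. We prove the following in Theorem \ref{main}.
\begin{enumerate}
\item An invertible kernel from $\As$ to $\As'$ exists if and only if there is a Hodge isometry $\Gamma\to\Gamma'$.
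\item Every invertible kernel is perfect, although kernels are only assumed to be nuclear and projective.
\item The group of invertible kernels from $\As$ to itself is an extension
\[
0\to\Z\times\Gamma_\R/\Gamma\to\DPic(\As)\to U(\Gamma)\to1,
\]
where $U(\Gamma)$ is the group of Hodge isometries of $\Gamma$.
\end{enumerate}

The closest earlier work constructs equivalences. Antweiler and Block \cite{AB} prove a noncommutative Grauert theorem, and a duality of perfect categories for dual tori carrying both deformations. From it, Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW} deduce that the perfect category depends only on the generalized complex structure, up to the action of the integral orthogonal group. This is a holomorphic counterpart of the Morita equivalences of Rieffel and Schwarz \cite{RS}. The ``if'' half of (1) is thus due in substance to \cite{AB,ACHRW}. We include a proof of it in \S\ref{poincare}, because we need to know which isometry each kernel induces.

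Our contribution is the ``only if'' half of (1), together with (2) and (3). To our knowledge, a converse was known only in the algebraic case. For abelian varieties, (1) and (3) are theorems of Orlov \cite{Or} and Polishchuk \cite{Po}. For abelian varieties with torsion gerbes, (1) was conjectured by Kapustin and Orlov \cite{KO}, and the converse was proved by Li, Lu and Tang \cite{LLT}. Here the torus need not be algebraic, the gerbe need not be torsion, and $\theta$ is arbitrary.

Two points about the setting should be made at once. Like \cite{Bl2,AB}, we study equivalences given by mutually inverse kernels, and we do not claim that every abstract equivalence has this form. Also, we invert those morphisms of Fr\'echet modules which induce bijections on ordinary cohomology. It is suggested in \cite{AB} that the theorem of \cite{Bl2} requires some localization, and Remark \ref{counter} confirms this.

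The finiteness theorem adapts the nuclear perturbation method of Kiehl and Verdier \cite{KV} and Houzel \cite{Hou}. The classification follows the idea of Orlov and Rouquier \cite{Or,Ro} that an equivalence identifies the connected groups of autoequivalences on its two sides. Having no moduli spaces at our disposal, we first make this identification infinitesimally and then integrate it. The quadratic form is recovered from a single commutator (Lemma \ref{integrate}).

\section{The derived quasi-perfect category of a torus}

In this section we set up the calculus of kernels and prove the finiteness theorem.

\subsection{Review of modules and perfect modules}

We write $e(t)=\exp(2\pi it)$. Brackets are graded commutators, graded spaces are bounded, and $\otimes$ is the completed projective tensor product. Cohomology is taken without closures. We use the following facts about Fr\'echet spaces \cite{Gr}.
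\begin{itemize}
\item[(F1)] An exact complex stays exact after tensoring with $F$, if either $F$ or every term of the complex is nuclear. For nuclear $F$, the functor $-\otimes F$ commutes with kernels.
\item[(F2)] Every element of $F\otimes F'$ is a sum $\sum y_i\otimes y_i'$ with $y_i\to0$ and $(y_i')$ absolutely summable. Null sequences lift along continuous surjections.
\end{itemize}

\begin{defn}
A \emph{torus} is a quadruple $\As=(V,\Lambda,\theta,B)$. Here $V$ is a real vector space of dimension $2g$ with a complex structure, $\Lambda\subset V$ is a lattice, $\theta$ is a real alternating form on $V^*$, and $B\in\wedge^2W$, where $W\subset V^*_\C$ is the space of $(0,1)$-forms.
\end{defn}

Let $N\subset V^*$ be the dual lattice, and let $\xi''\in W$ denote the $(0,1)$-part of $\xi\in V_\C^*$. The algebra $A$ of functions on $\As$ consists of the sums $a=\sum_{\lambda\in N}a_\lambda U_\lambda$ for which all the norms $\|a\|_k=\sum(1+|\lambda|)^k|a_\lambda|$ are finite. Its product is
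\[
U_\lambda U_\mu=e(\theta(\lambda,\mu)/2)\,U_{\lambda+\mu},
\]
and the norms are submultiplicative. Each $x\in V_\C$ gives a derivation $\delta_xU_\lambda=2\pi i\lambda(x)U_\lambda$. The curved DGA of $\As$ is $\wedge W\otimes A$, with $\dbar U_\lambda=2\pi i\lambda''U_\lambda$ and curvature $2\pi iB$. The cases $\theta=0$ and $B=0$ are the gerby and noncommutative tori of \cite{Bl2}. We set $\As^\op=(V,\Lambda,-\theta,-B)$, and form products of tori by direct sums.

A \emph{module} over $\As$ is a graded Fr\'echet right $A$-module $E$ with a continuous operator $\Eb$ of degree one on $\wedge W\otimes E$ such that
\begin{equation}\label{module}
[\Eb,w]=0,\qquad[\Eb,u_\lambda]=2\pi i\lambda''u_\lambda,\qquad\Eb^2=-2\pi iB.
\end{equation}
Here $w\in W$, and $u_\lambda$ is the action of $U_\lambda$. The first two conditions say that $\Eb$ is a $\Z$-connection. Morphisms are continuous maps which commute with $W$ and $A$ in the graded sense, with the usual differential. The full DG-subcategory $q\Pc_\As$ consists of the $E$ which are projective, that is, summands of some $F\otimes A$. The subcategory $\Pc_\As$ consists of the finitely generated projective ones.

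Setting the forms equal to zero turns $E$ into a complex of $A$-modules $E^\flat=(E,\Eb^0)$. A closed morphism $\phi$ of degree zero is a \emph{quasi-isomorphism} if $\phi^\flat$ is bijective on cohomology. Let $D(\As)$ be the homotopy category of modules with the quasi-isomorphisms inverted. Isomorphisms and $\Ext$ groups of modules are taken in $D(\As)$.

If $P\in\Pc_\As$ and $E^\flat$ is exact, then $\Hom(P,E)$ is exact, as one sees by filtering by form degree. Hence $\Ext^k(P,E)=H^k\Hom(P,E)$ for every $E$, and $\Ho\Pc_\As$ is a full subcategory of $D(\As)$. A module is \emph{perfect} if it is isomorphic to an object of $\Pc_\As$. The next lemma is a form of \cite[Theorem 3.2.7]{Bl1}.

\begin{lem}\label{criterion}
If $E^\flat$ is a perfect complex of abstract $A$-modules, then $E$ is perfect.
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $\phi^\flat:P^\flat\to E^\flat$ from a complex of finitely generated projectives. Extend the differential of $P^\flat$ to any $\Z$-connection $\Pb$, and extend $\phi^\flat$ to a map $\phi$ commuting with $W$. The errors $\rho=\Pb^2+2\pi iB$ and $\sigma=\Eb\phi-\phi\Pb$ are $A$-linear, vanish in form degree zero, and satisfy
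\[
[\Pb,\rho]=0,\qquad\Eb\sigma+\sigma\Pb=-\phi\rho.
\]
If they vanish in form degrees below $k$, their components of form degree $k$ therefore give a cocycle of $\wedge^kW\otimes\Hom_A(P^\flat,\Cone\phi^\flat)$. This complex is exact, and a primitive gives a correction to $(\Pb,\phi)$ which removes those components. After $g$ steps both errors vanish.
\end{proof}

\subsection{Kernels and the diagonal}

\begin{defn}
A \emph{kernel} from $\As$ to $\As'$ is an object $X$ of $q\Pc_{\As^\op\times\As'}$ whose underlying space is nuclear.
\end{defn}

Let $\Cs$ be a third torus, possibly a point. For a module $E$ over $\Cs\times\As$, the convolution $E\circ X$ is the tensor product over $\wedge W\otimes A$, with connection $\Eb\otimes1+1\otimes\Xb$. It is a module over $\Cs\times\As'$ with underlying space $\wedge W\otimes E\otimes_AX$. Convolution is associative, and the convolution of two kernels is a kernel. All that we say about it has a mirror image, with the kernel acting from the left.

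The filtration of $(E\circ X)^\flat$ by degree in $W$ has graded pieces $\wedge^pW\otimes E^\flat\otimes_AX^\flat$. By (F1), the functor $-\circ X$ preserves quasi-isomorphisms. For the same reason, $E\circ-$ preserves quasi-isomorphisms of kernels if $E$ is projective over $A$.

To construct the identity kernel, choose a real alternating form $\beta$ on $V$ with $(0,2)$-part $B$. Write a Schwartz function $F\in\Sc(V;A)$ as a formal integral $\int t_xF(x)\,dx$. Let $U_\lambda$ and $t_y$ act on both sides by the rules
\begin{equation}\label{crossed}
t_xU_\lambda=e(\lambda(x))U_\lambda t_x,\qquad t_xt_y=e(\beta(x,y)/2)\,t_{x+y}.
\end{equation}
The generators of left and right multiplication by $t_y$ are
\[
\ell_y=-\partial_y+\pi i\beta(y,x),\qquad r_y=-\partial_y-\pi i\beta(y,x)-\delta_y.
\]
They satisfy $[\ell_y,r_{y'}]=0$ and $[\ell_y,\ell_{y'}]=-[r_y,r_{y'}]=2\pi i\beta(y,y')$.

Take complex coordinates $z_j$ on $V$, and write $\ell_j,r_j$ when $y=\partial/\partial\bar z_j$. Let $w_j$ and $w_j'$ denote $d\bar z_j$ in the two factors of $\As^\op\times\As$. Adjoin exterior variables $\zeta_j$ of degree one, and shift the grading so that $\zeta_1\cdots\zeta_g$ has degree zero. Then
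\begin{equation}\label{diagonal}
\Delta=\wedge(\zeta)\otimes\Sc(V;A),\qquad\mathbb D=\sum_j(w_j\ell_j-w'_jr_j+\zeta_jz_j)
\end{equation}
satisfies \eqref{module} for $\As^\op\times\As$. Let $\epsilon$ take the coefficient of $\zeta_1\cdots\zeta_g$, evaluate it at $x=0$, and set $w=w'$. This is a bimodule map to $\wedge W\otimes A$. It intertwines $\mathbb D$ with $\dbar$, because $\ell_y-r_y=\delta_y$ at $x=0$.

\begin{prop}\label{unit}
The module $\Delta$ is a perfect kernel. For every module $E$ over $\Cs\times\As$, the map $\epsilon:E\circ\Delta\to E$ is a quasi-isomorphism. The same holds for convolution from the left.
\end{prop}

\begin{proof}
The elements $U_\lambda\otimes U_{-\lambda}$ generate a copy $S$ of $C^\infty(V/\Lambda)$ in $A^\op\otimes A$. It acts on scalar valued $F$ by multiplication by periodic functions, and the product map $S\otimes(1\otimes A)\to A^\op\otimes A$ is an isomorphism. So $\Delta^\flat$ is induced from the Koszul complex $\mathcal K$ of $z_1,\dots,z_g$ on the $S$-module $\Sc(V)$. This module is projective by a partition of unity, so $\Delta$ is a kernel.

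Away from $0$, the operator $h=|z|^{-2}\sum\bar z_j\,\partial/\partial\zeta_j$ contracts $\mathcal K$. Let $\chi$ be a bump function of small support, equal to $1$ near $0$. Then $(1-\chi^2)h$ is a homotopy from the identity to $\chi^2$. Choose periodic functions agreeing with the $z_j$ on the support of $\chi$. The chain map $\chi^2$ factors through their Koszul complex on $S$: multiply by $\chi$, periodize, and multiply by $\chi$ again. Thus $\Delta^\flat$ is a homotopy retract of a finite free complex, and Lemma \ref{criterion} applies.

By Borel's theorem, Taylor expansion maps $\Sc(V)$ onto $\C[[z,\bar z]]$. The operator $h$ preserves its kernel, the functions flat at $0$. Hence $\mathcal K$ is a resolution of $\C[[\bar z]]$. Since $E\otimes_A\Sc(V;A)\cong E\otimes\Sc(V)$, it follows from (F1) that $(E\circ\Delta)^\flat$ maps quasi-isomorphically onto
\[
\Big(\wedge W\otimes E[[\bar z]],\ \ \Eb+\sum w_j\ell_j\Big),
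\]
where $z$ and the forms of $\Cs$ are set to zero. Give $w_j$ and $\bar z_j$ weight one. The weight filtration is complete, and the differential on the associated graded is $\Eb^0-\sum w_j\partial/\partial\bar z_j$. This is exact in positive weight by the Poincar\'e lemma. Finally, $\epsilon^\flat$ is induced by the projection to weight zero. The proof on the left is the same, with $r_j$ in place of $\ell_j$.
\end{proof}

Since $E\circ\Delta$ is projective over $A$, the functor $E\circ-$ preserves quasi-isomorphisms of kernels for every $E$. It also follows that $D(\As)$ is the localization of $\Ho q\Pc_\As$ at the quasi-isomorphisms. Two choices of $\beta$ give isomorphic kernels, through $\Delta\leftarrow\Delta\circ\Delta'\to\Delta'$.

\subsection{Invertible kernels}

\begin{defn}
A kernel $X$ from $\As$ to $\As'$ is \emph{invertible} if there is a kernel $Y$ with $X\circ Y\cong\Delta_\As$ and $Y\circ X\cong\Delta_{\As'}$. The isomorphism classes of invertible kernels from $\As$ to itself form the group $\DPic(\As)$.
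\end{defn}

Because $\Delta$ is perfect, such an isomorphism is realized by quasi-isomorphisms $X\circ Y\leftarrow P\to\Delta$, with $P$ finitely generated projective. So an invertible kernel gives an equivalence $D(\Cs\times\As)\to D(\Cs\times\As')$ for every $\Cs$.

\begin{thm}\label{finite}
Let $Y$ be an invertible kernel from $\As$ to $\As'$. A module $E$ over $\Cs\times\As$ is perfect if and only if $E\circ Y$ is perfect. In particular, $Y\cong\Delta\circ Y$ is perfect.
\end{thm}

We first need a version of Schwartz's finiteness lemma. Let $R$ be the algebra of functions on a torus. Consider modules $Q=\ell^1(I)\otimes R$, with $I$ finite or countable, and with standard generators $e_i$. A continuous module map from $Q$ to a Fr\'echet module is \emph{small} if the images of the $e_i$ tend to zero; for finite $I$ this is no condition. Every null sequence defines a small map. By (F2), small maps lift to small maps along surjections. A chain map $\phi:Z\to C$ is \emph{small} if the terms of $Z$ have the form $Q$, and all components of $\phi$ and of $d_Z$ are small.

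\begin{lem}\label{schwartz}
Let $\phi:Z\to C$ be small. If $H^k(C)=0$ for $k>m$ and $H^m(\phi)$ is onto, then $H^m(C)$ is finitely generated over $R$.
\end{lem}

\begin{proof}
Suppose that the top nonzero component $\phi^n$ has $n>m$. It takes values in $\ker d=dC^{n-1}$, so it lifts to a small map $h:Z^n\to C^{n-1}$. Then $\phi-dh-hd$ is small and vanishes in degrees $\ge n$. We may therefore assume that $\phi$ vanishes above degree $m$.

Put $Q=Z^m$. The map $(d,\phi)$ from $C^{m-1}\oplus Q$ to the cocycles of $C^m$ is onto. Lift $\phi$ along it to a small map $(a,\psi)$. Then $\phi(1-\psi)=da$, so $H^m(C)$ is a quotient of $Q/(1-\psi)Q$.

Extend the norms $\|\cdot\|_k$ to $Q$ by summing over $I$. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ kills all but finitely many $e_i$, and $\|\psi_1e_i\|_0\le1/2$ for all $i$. Put $c_k=\sup_i\|\psi_1e_i\|_k$. The inequality
\[
(1+|\lambda_0+\dots+\lambda_n|)^k\le(n+1)^k\sum_j(1+|\lambda_j|)^k
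\]
gives
\[
\|\psi_1^ny\|_k\le(n+1)^k\big(2^{-n}\|y\|_k+n2^{1-n}c_k\|y\|_0\big).
\]
So the Neumann series inverts $1-\psi_1$ on $Q$. Hence $Q=(1-\psi)Q+\psi_0Q$, and $\psi_0Q$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
It is enough to prove the ``if'' statement, since it can then be applied to the inverse of $Y$. Put $\Rs=\Cs\times\As$, with algebra of functions $R$. Write $D(R)$ for the derived category of abstract $R$-modules. Choose a quasi-isomorphism $P\to E\circ Y$ with $P$ finitely generated projective.

\emph{Step 1: a class representing the identity.} Let $J$ be $\Delta_\Rs$ with the left-hand forms $w$ set to zero. It is an $\Rs$-module, with a left action of $R$ which commutes with its connection. For a complex $Z$ of Fr\'echet right $R$-modules we get an $\Rs$-module $Z\otimes_RJ$ and a natural map $\epsilon:(Z\otimes_RJ)^\flat\to Z$. Setting $w=0$ also gives a morphism
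\[
\eta:E\xleftarrow{\ \sim\ }E\circ\Delta_\Rs\longrightarrow E^\flat\otimes_RJ,\qquad\epsilon\eta^\flat=1.
\]
Put $G=\Hom(P,J\circ Y)$. This is a bounded complex of left $R$-modules, each a summand of some $R\otimes F$ with $F$ nuclear. Since $P$ is finitely generated projective, $\Hom(P,(Z\otimes_RJ)\circ Y)=Z\otimes_RG$. Since $-\circ Y$ is fully faithful, we obtain natural maps
\[
H^0(Z\otimes_RG)\cong\Hom_{D(\Rs)}(E,Z\otimes_RJ)\longrightarrow\Hom_{D(R)}(E^\flat,Z).
\]
The class $u\in H^0(E^\flat\otimes_RG)$ corresponding to $\eta$ is sent to the identity. Naturality now gives the following.
\begin{itemize}
\item[$(*)$] A continuous chain map $E^\flat\to C$ which sends $u$ to zero in $H^0(C\otimes_RG)$ is zero in $D(R)$.
\end{itemize}

\emph{Step 2: a small split epimorphism.} We enlarge $C=E^\flat$ until $u$ becomes zero. Represent $u$ by a cocycle $\sum_{k\le m}u_k$ with $u_k\in C^k\otimes_RG^{-k}$. Then $(d\otimes1)u_m=0$. By (F1) and (F2), $u_m=\sum y_i\otimes g_i$, where the $y_i$ are cocycles tending to zero and $(g_i)$ is absolutely summable. Adjoin $\ell^1\otimes R$ to $C$ in degree $m-1$, with $de_i=y_i$. Subtracting the coboundary of $\sum e_i\otimes g_i$ lowers $m$ by one.

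As $G$ is bounded, $u$ becomes zero after finitely many steps. The resulting $C$ is the cone of a small map $\phi:Z\to E^\flat$. By $(*)$, $\phi$ has a section $s$ in $D(R)$.

\emph{Step 3: finite approximations.} We claim that for every $m$ there is a bounded complex $F$ of finitely generated free modules, and a map $i:F\to E^\flat$ whose cone is exact above degree $m$. For large $m$ take $F=0$.

Given $i$, represent $si$ by a chain map $j:F\to Z$, and replace $i$ by the homotopic map $\phi j$. The induced map $\phi':\Cone j\to\Cone i$ is small. Complete $(1_F,s)$ to a morphism of triangles, with third map $s':\Cone i\to\Cone j$. By the five lemma $\phi's'$ is an isomorphism, so $\phi'$ is onto on cohomology. By Lemma \ref{schwartz}, $H^m(\Cone i)$ is finitely generated. Adjoining finitely many generators to $F$ to kill it proves the claim for $m-1$.

Finally, take $m$ so negative that $G^k=0$ for $k\ge-m$. The cone of $i$ is quasi-isomorphic to its truncation in degrees $\le m$, so $H^0(\Cone i\otimes_RG)=0$ by (F1). By $(*)$, $E^\flat$ is a retract of $F$ in $D(R)$. It is therefore a perfect complex, and Lemma \ref{criterion} finishes the proof.
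\end{proof}

\section{The Torelli theorem for noncommutative tori}

In this section we attach a lattice to each torus and classify invertible kernels in terms of it.

\subsection{The lattice of a torus}

On $V\oplus V^*$ put $q(x,\xi)=\xi(x)$, with bilinear form $\langle(x,\xi),(x',\xi')\rangle=\xi(x')+\xi'(x)$. Define $\theta\lambda\in V$ by $\mu(\theta\lambda)=\theta(\lambda,\mu)$, and set
\begin{align*}
\Gamma&=\{(m+\theta\lambda,\lambda):m\in\Lambda,\ \lambda\in N\}\subset V\oplus V^*=\Gamma_\R,\\
L&=\{(x,\xi)\in\Gamma_\C:x\text{ has type }(0,1),\ \xi''=-\iota_xB\}.
\end{align*}
Since $q(m+\theta\lambda,\lambda)=\lambda(m)$, the lattice $\Gamma$ is even and unimodular, of signature $(2g,2g)$. The space $L$ is isotropic, and $\Gamma_\C=L\oplus\overline L$. So $L$ is the $(-i)$-eigenspace of an orthogonal complex structure $\Jc$ on $\Gamma_\R$. The subspace $V^*$ is $\Jc$-invariant, and the projection to $V$ is complex linear. Up to conventions, $\Jc$ is the generalized complex structure used in \cite{AB,ACHRW}.

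\begin{defn}
A \emph{Hodge isometry} is an isomorphism $\Gamma\to\Gamma'$ which preserves the quadratic forms and whose real extension is complex linear.
\end{defn}

The map $(x,\xi)\mapsto(-x,\xi)$ identifies the lattice of $\As^\op$ with $(\Gamma,-q,\Jc)$. We always use it to write the lattice of $\As^\op\times\As'$ as $\Gamma\oplus\Gamma'$, with the form $q'-q$.

For $v=(x,\xi)\in\Gamma_\R$, the \emph{twist} $E_v$ of a module is obtained by the replacements
\[
u_\mu\mapsto e(\mu(x))u_\mu,\qquad\Eb\mapsto\Eb+2\pi i\xi''.
\]
It combines a translation with tensoring by a flat line bundle. From \eqref{module} and the relation $u_\mu u_\lambda=e(\theta(\lambda,\mu))u_\lambda u_\mu$ we get isomorphisms
\begin{equation}\label{inner}
u_\xi:E_v\xrightarrow{\ \sim\ }E\qquad\text{for }v=(x,\xi)\in\Gamma.
\end{equation}

We also need infinitesimal twists. Let $v=(x,\xi)\in\Gamma_\C$. A \emph{derivative along $x$} is a continuous operator $\nabla$ of degree zero on $\wedge W\otimes E$ with
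\[
[\nabla,w]=0,\qquad[\nabla,u_\mu]=2\pi i\mu(x)u_\mu.
\]
It \emph{lifts} $v$ if moreover $[\nabla,\Eb]=2\pi i\xi''$. A projective module has derivatives, obtained by compressing $1\otimes\delta_x$. By the Jacobi identity, $2\pi i\xi''-[\nabla,\Eb]$ is a closed endomorphism of degree one. Denote its class by
\[
\ob_E(v)\in\Ext^1(E,E).
\]
For a closed morphism $\phi:E\to E'$, the map $\nabla'\phi-\phi\nabla$ is $A$-linear. It is a homotopy showing that $\ob_E(v)$ is independent of $\nabla$ and natural in $E$. Thus $\ob(v)$ is a natural transformation on all of $D(\As)$. For $E\in\Pc_\As$, it vanishes exactly when $v$ has a lift.

If $v\in L$, then $\nabla=[\iota_x,\Eb]$ is a derivative along $x$, and
\[
[\nabla,\Eb]=[\iota_x,\Eb^2]=-2\pi i\,\iota_xB=2\pi i\xi''.
\]
So $\ob_E$ vanishes on $L$. In other words, \emph{the map $\ob_E:(\Gamma_\R,\Jc)\to\Ext^1(E,E)$ is complex linear}.

\begin{lem}\label{integrate}
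Let $E$ be perfect, and let $v\in\Gamma_\R$ satisfy $\ob_E(v)=0$.
\begin{enumerate}
\item There is an isomorphism $E\cong E_v$.
\item If $v\in\Gamma$ and $\Ext^0(E,E)=\C$, then $q(v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $E\in\Pc_\As$. Let $\nabla$ lift $v=(x,\xi)$. Write $\wedge W\otimes E$ as a summand of $A^n$, and extend $\nabla$ by the compression of $\delta_x$ to the complement. The result is $\delta_x+a$ with $a\in M_n(A)$. Since $x$ is real, $\delta_x$ generates automorphisms $\tau_t$ which preserve all the norms $\|\cdot\|_k$. The equation $b'(t)=b(t)\tau_t(a)$, $b(0)=1$, is solved by its series of iterated integrals, which converges in each norm. Then $b(t)\tau_t$ is a smooth one-parameter group with generator $\delta_x+a$. It restricts to a group $e^{t\nabla}$ on $\wedge W\otimes E$, of degree zero and commuting with $W$. Differentiation in $t$ shows that
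\[
e^{t\nabla}u_\mu e^{-t\nabla}=e(t\mu(x))u_\mu,\qquad e^{t\nabla}\Eb e^{-t\nabla}=\Eb+2\pi it\xi''.
\]
So $e^\nabla:E\to E_v$ is an isomorphism.

If $v\in\Gamma$, then $\phi=u_\xi e^\nabla$ is a closed automorphism of $E$ by \eqref{inner}, and
\[
[\nabla,\phi]=2\pi i\,\xi(x)\phi=2\pi i\,q(v)\phi.
\]
The operator $[\nabla,\cdot\,]$ preserves $\Hom(E,E)$. It is a chain map, since $[\nabla,\Eb]=2\pi i\xi''$ commutes with all morphisms. It kills the identity, so it acts by zero on $\Ext^0(E,E)=\C$. As the class of $\phi$ is nonzero, $q(v)=0$.
\end{proof}

\begin{defn}
Let $f:\Gamma_\R\to\Gamma'_\R$ be a real linear map. A perfect kernel $X$ from $\As$ to $\As'$ has \emph{type} $f$ if $\ob_X(v,0)=\ob_X(0,fv)$ for all $v\in\Gamma_\R$.
\end{defn}

A lift for a module is also a lift for its twists and shifts, so these operations preserve the type. The kernel $\Delta$ has type $1$. Indeed, for $v=(x,\xi)$ the operator $\delta_x-2\pi i\xi$ lifts $(-v,v)$, where $\xi$ acts by multiplication as a linear function on $V$.

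\begin{lem}\label{transport}
Let $X$ be invertible of type $f$, and let $\Phi=-\circ X$. For a module $E$ over $\Cs\times\As$ and $v\in\Gamma_\R$,
\[
\Phi(E_v)\cong(\Phi E)_{fv},\qquad\Phi(\ob_E(v))=\ob_{\Phi E}(fv).
\]
Convolution with any kernel commutes with the twists and the classes $\ob$ belonging to $\Cs$. Consequently, if $X'$ is invertible of type $f'$, then $X\circ X'$ has type $f'f$.
\end{lem}

\begin{proof}
We may take $E$ projective. From the definitions,
\[
E_v\circ X=E\circ X_{(v,0)},\qquad E\circ X_{(0,v')}=(E\circ X)_{v'}.
\]
Likewise, up to homotopy,
\[
\ob_E(v)\circ1=1\circ\ob_X(v,0),\qquad1\circ\ob_X(0,v')=\ob_{E\circ X}(v').
\]
The second formula holds because a derivative $\nabla$ on $X$ along $V'$ gives a derivative $1\otimes\nabla$ on $E\circ X$. The assertion about $\Cs$ is proved in the same way. In the first formula, the terms in $\xi$ agree. For the terms in $x$, take derivatives $\nabla^E$ and $\nabla^X$ along $x\in V$. Then $\nabla^E\otimes1+1\otimes\nabla^X$ is a well defined endomorphism of $E\circ X$, and it is the required homotopy.

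Now replace $X$ by a finitely generated projective model. Then $\ob_X(v,0)$ and $\ob_X(0,fv)$ are homotopic, and $X_{(v,0)}\cong X_{(0,fv)}$ by Lemma \ref{integrate}.
\end{proof}

\subsection{The Poincar\'e kernels}\label{poincare}

An isotropic subspace of $\Gamma_\R$ of dimension $2g$ is called \emph{Lagrangian}. So is a primitive sublattice which spans one. A \emph{frame} is a pair $(\Lambda,K)$ consisting of a Lagrangian sublattice and a $\Jc$-invariant Lagrangian subspace, with $\Gamma_\R=\Lambda_\R\oplus K$. A torus has the frame $(\Lambda,V^*)$.

Conversely, every frame comes from a torus. Take $V=\Lambda_\R\cong\Gamma_\R/K$ with its complex structure, so that $K=V^*$. Since $\Gamma$ is even and unimodular, $\Lambda$ has a Lagrangian complement in $\Gamma$. This is the graph over $N$ of an alternating form $\theta$. The isotropic space $L$ projects onto the $(0,1)$-vectors of $V_\C$, and so it has the form given above for a unique $B$.

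Two frames are \emph{transverse} if $\Lambda_1\oplus\Lambda_2=\Gamma$ and $K_1\cap K_2=0$. For example, let $\theta=0$, and let $\beta$ be real with $(0,2)$-part $B$. Then $(\Lambda,V^*)$ is transverse to $(N,\{(x,-\iota_x\beta)\})$. This is the dual pair of \cite{Bl2}. The kernels below are versions of the noncommutative Poincar\'e bundles of \cite{Bl2,AB}.

We use a theorem of Rieffel \cite[\S\S2--3]{Ri}. Let $\kappa$ be a symplectic form on $\Gamma_\R$, and let $\varrho$ be the Schr\"odinger representation, with
\[
\varrho(v)\varrho(v')=e(\kappa(v,v')/2)\varrho(v+v').
\]
Its space of smooth vectors is finitely generated and projective over the twisted Schwartz algebra of $\Gamma$. Every endomorphism of this module is uniquely a rapidly decreasing sum $\sum c_h\varrho(h)$, taken over the $h$ with $\kappa(\Gamma,h)\subset\Z$.

\begin{prop}\label{heisenberg}
Let the lattices of $\As_1$ and $\As_2$ be identified by a Hodge isometry under which their frames are transverse. Then there is an invertible kernel $X$ of type $1$ from $\As_1$ to $\As_2$, with $\Ext^{<0}(X,X)=0$ and $\Ext^0(X,X)=\C$.
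\end{prop}

\begin{proof}
Write $v=x_av+\xi_av$ for the decomposition $\Gamma_\R=V_a\oplus K_a$, where $a=1,2$. Set
\[
\kappa(v,v')=\langle\xi_2v,x_2v'\rangle-\langle\xi_1v,x_1v'\rangle=\langle\xi_2v-\xi_1v,v'\rangle.
\]
This form is alternating, since $\kappa(v,v)=q(v)-q(v)$. If $\xi_1v=\xi_2v$, then both vanish, and $v\in V_1\cap V_2=0$. So $\kappa$ is symplectic. Let $X$ be the space of smooth vectors of $\varrho$, in degree zero. The generators $\nabla_v=d\varrho(v)$ satisfy
\begin{equation}\label{ccr}
[\nabla_v,\nabla_{v'}]=2\pi i\kappa(v,v'),\qquad[\nabla_v,\varrho(h)]=2\pi i\kappa(v,h)\varrho(h).
\end{equation}

\emph{The bimodule.} The maps $\xi_1:\Lambda_2\to N_1$ and $\xi_2:\Lambda_1\to N_2$ are bijective. We have
\begin{equation}\label{pairing}
\begin{aligned}
\kappa(v,\gamma)&=\lambda(x_1v)&&\text{for }\gamma\in\Lambda_2,\ \lambda=\xi_1\gamma,\\
\kappa(v,-\gamma)&=\mu(x_2v)&&\text{for }\gamma\in\Lambda_1,\ \mu=\xi_2\gamma.
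\end{aligned}
\end{equation}
Modulo integers, $\kappa$ is therefore $\theta_1$ on $\Lambda_2$, is $-\theta_2$ on $\Lambda_1$, and is zero between the two. For an integral alternating form $n$, the cocycle $(-1)^n$ is the coboundary of a function with values $\pm1$. So with suitable signs, the operators $\pm\varrho(\gamma)$ for $\gamma\in\Lambda_2$ give a left action of $A_1$, and the operators $\pm\varrho(-\gamma)$ for $\gamma\in\Lambda_1$ give a commuting right action of $A_2$. By Rieffel's theorem, the bimodule $X$ is finitely generated and projective.

\emph{The connection.} The map $(x_1,x_2):\Gamma_\R\to V_1\oplus V_2$ is a complex linear isomorphism, so $W_1\oplus W_2=L^*$. Put $\Xb=\sum l^*\nabla_l$, summed over dual bases of $L$ and $L^*$. By \eqref{ccr} and \eqref{pairing} this is a $\Z$-connection. The definition of $L$ gives $\kappa|_L=B_1-B_2$, so $\Xb^2=2\pi i(B_1-B_2)$, as required. Moreover
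\[
[\nabla_v,\Xb]=2\pi i\big((\xi_2v)''-(\xi_1v)''\big).
\]
Thus $\nabla_v$ lifts $(-v,v)$, and $X$ has type $1$.

Since $X$ lies in one degree, it has no endomorphisms of negative degree. An endomorphism $\sum c_h\varrho(h)$ is closed only if $\kappa(L,h)=0$ whenever $c_h\ne0$. For real $h$ this forces $h=0$. Hence $\Ext^0(X,X)=\C$.

\emph{The inverse.} Exchanging the two tori replaces $\kappa$ by $-\kappa$. So we get a kernel $Y$ from $\As_2$ to $\As_1$ on the conjugate space, for which we use the same signs. The Weyl transform identifies $X\otimes Y$ with the space of operators
\[
T=\int F(h)\varrho(h)\,dh,\qquad F\in\Sc(\Gamma_\R).
\]
The space $X\otimes_{A_2}Y$ is its quotient by the closed span of the $[\varrho(\gamma),T]$ with $\gamma\in\Lambda_1$. Conjugation by $\varrho(\gamma)$ multiplies $F$ by $e(\kappa(\gamma,h))$, and the cokernel of $e(s)-1$ on $\Sc(\R)$ is $\Sc(\Z)$. The quotient map is therefore restriction of $F$ to
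\[
\{h:\kappa(\Lambda_1,h)\subset\Z\}=K_2\oplus\Lambda_2.
\]
Identify $K_2$ with $V_1$ by $x_1$, and write $t_x=\varrho(k)$ for $x=x_1k$. Then \eqref{crossed} holds with $\beta=\kappa|_{K_2}$, whose $(0,2)$-part is $B_1$. So $X\otimes_{A_2}Y=\Sc(V_1;A_1)$ as a bimodule.

It remains to compare connections. The space $L$ is the sum of $L\cap(K_2)_\C$, dual to $W_1$, and $L\cap(K_1)_\C$, dual to $W_2$. The first summand contributes $\sum(w_j\ell_j-w_j'r_j)$ to the connection of $X\circ Y$. The second consists of the $(1,0)$-forms $l$ on $V_1$, and contributes $T\mapsto\sum l^*[\nabla_l,T]$. This commutator multiplies $F(k+\gamma)$ by
\[
2\pi i\kappa(l,k+\gamma)=-2\pi i\,l(x_1k).
\]
For the basis $l=-z_j/2\pi i$, with dual basis $\zeta_j$, the contribution is $\sum\zeta_jz_j$. Comparing with \eqref{diagonal} gives $X\circ Y\cong\Delta_{\As_1}[-g]$. By symmetry $Y\circ X\cong\Delta_{\As_2}[-g]$, so $Y[g]$ is inverse to $X$.
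\end{proof}

\begin{lem}\label{chain}
Any two frames are joined by a chain of positive length in which consecutive frames are transverse.
\end{lem}

\begin{proof}
The Lagrangian subspaces fall into two connected families. Two of them lie in the same family exactly when their intersection has even dimension. The form $q$ is Hermitian of signature $(g,g)$ for $\Jc$, so the invariant Lagrangians form a copy of $U(g)$. They lie in one family $\mathcal F$, which contains $\Lambda_\R$ for every frame $(\Lambda,K)$.

We first show that each $F\in\mathcal F$ is transverse to a dense open set of invariant Lagrangians. By real analyticity it suffices to find one. Choose an invariant $K$ for which $K\cap F$ has least dimension. If this intersection is nonzero, it contains real independent vectors $k,k'$. There is a real $(1,1)$-form $\omega$ on $K$ with $\omega(k,k')\ne0$. Identify an invariant Lagrangian complement of $K$ with $K^*$. The graphs $K_t$ of $t\omega$ are then invariant Lagrangians. By minimality, $K_t\cap F$ tends to $K\cap F$ as $t\to0$. So there are $k_t\to k$ in $K$ with $k_t+t\omega k_t\in F$. Pairing with $k'\in F$ gives $\omega(k_t,k')=0$ for $t\neq0$, a contradiction.

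Next we join $\Lambda$ to $\Lambda'$ by a chain of Lagrangian sublattices, each complementary to the next. The Lagrangian complements of $\Lambda$ are the graphs of the integral alternating forms on any one of them. Transversality to $\Lambda'_\R$ is the nonvanishing of a polynomial in this form. The polynomial is nonzero, because some Lagrangian is transverse to both $\Lambda_\R$ and $\Lambda'_\R$. So we can choose a complement with respect to which $\Lambda'_{\mathbb Q}$ is the graph of a rational alternating form on $\Lambda$.

By the normal form for alternating forms over $\Z$, the triple $(\Gamma,\Lambda,\Lambda')$ is now an orthogonal sum of $g$ triples of rank four. In each of them the lattice is $\Z^2\otimes\Z^2$ with $q=\det$, and both sublattices have the form $a\otimes\Z^2$ with $a$ primitive. Two such sublattices are complementary when $\det(a,a')=\pm1$. This relation defines the Farey graph, which is connected and contains triangles. Any two vertices are thus joined by walks of every sufficiently large length. Using a common length $n\ge2$ in all summands gives a chain $\Lambda=\Lambda_0,\dots,\Lambda_n=\Lambda'$.

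All the $(\Lambda_j)_\R$ lie in $\mathcal F$, and $K_0$ and $K_n$ are given. For $0<j<n$ in turn, choose an invariant $K_j$ transverse to $(\Lambda_j)_\R$, $K_{j-1}$ and $K_n$.
\end{proof}

\begin{cor}\label{exist}
Every Hodge isometry is the type of an invertible kernel. Every invertible kernel $X$ satisfies $\Ext^{<0}(X,X)=0$ and $\Ext^0(X,X)=\C$.
\end{cor}

\begin{proof}
Identify the two lattices by the isometry, and convolve the kernels of Proposition \ref{heisenberg} along a chain of frames. Lemma \ref{transport} gives the type. For the second claim, $\Ext^*(X,X)\cong\Ext^*(\Delta_\As,\Delta_\As)$ for every invertible $X$ with source $\As$. So it suffices to check one such $X$, and Proposition \ref{heisenberg} does this.
\end{proof}

\begin{rem}\label{counter}
Before localization, even the classical Poincar\'e kernel $X=\Sc(V)$ of \cite{Bl2} fails to give an equivalence. Let $g=1$ and $\theta=B=0$. Let $s$ be a coordinate on $\C$, and let $F$ be the exact complex
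\[
\Sc(\C)\xrightarrow{\ s\ }\Sc(\C)\longrightarrow\C[[\bar s]].
\]
It does not split, because $\C[[\bar s]]$ has no continuous norm. So $E=F\otimes A$, with $\Eb=d_F+\dbar+d\bar z\,\partial_{\bar s}$, is nonzero in $\Ho q\Pc_\As$.

Put $D=\partial_{\bar z}+\partial_{\bar s}$. The complex $(E\circ X)^\flat$ is the cone of a quasi-isomorphism from the Koszul complex of $(s,D)$ on $\Sc(V\times\C)$ to that of $D$ on $\Sc(V)[[\bar s]]$. Both are continuously homotopy equivalent to their cohomology, which is Fr\'echet. For the second, recursion on coefficients gives a continuous right inverse of $D$. For the first, a Fourier transform in $z$ and conjugation by a quadratic phase turn $(s,D)$ into $(s,\partial_{\bar s})$, whose Laplacian is a harmonic oscillator. By the open mapping theorem, $(E\circ X)^\flat$ splits over $\C$. Being bounded and projective, it has an $A'$-linear contraction. The commutator of this contraction with the full connection is unipotent, so $E\circ X$ is zero in $\Ho q\Pc_{\As'}$.
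\end{rem}

\subsection{Point objects}

Let $M\subset\Gamma$ be a Lagrangian sublattice whose span $M_\R$ is $\Jc$-invariant. An \emph{$M$-point} is a perfect module $E$ with
\[
\Ext^{<0}(E,E)=0,\qquad\Ext^0(E,E)=\C,\qquad\ob_E(M_\R)=0.
\]
These are analogues of the point objects on abelian varieties studied in \cite{dJO,Li}.

\begin{prop}\label{points}
Let $E$ be an $M$-point.
\begin{enumerate}
\item Every $M$-point is isomorphic to some $E_v[k]$.
\item $E_v[k]\cong E$ if and only if $k=0$ and $v\in M_\R+\Gamma$.
\item The map $\ob_E:\Gamma_\R/M_\R\to\Ext^1(E,E)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a Lagrangian complement $\Lambda$ of $M$. The frame $(\Lambda,M_\R)$ comes from a torus with $\theta=0$. By Corollary \ref{exist}, Theorem \ref{finite} and Lemma \ref{transport}, we may pass to this torus. Thus $A=C^\infty(V/\Lambda)$, $M_\R=V^*$, and $E$ is the space of sections of a graded vector bundle. Let $H_y$ be the total cohomology of the fibre of $E^\flat$ at $y\in V/\Lambda$. The support of $E$ is the set where $H_y\ne0$.

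We claim that the support is finite. Since $\ob_E(V^*)=0$, we can choose $A$-linear operators $\nabla_w$ with $[\nabla_w,\Eb]=2\pi iw$, depending complex linearly on $w\in W$. They act on each $H_y$. For $\lambda\in N$, the automorphism $u_\lambda\exp(\nabla_{\lambda''})$ from Lemma \ref{integrate} is homotopic to a nonzero scalar $c(\lambda)$. Suppose $n=\dim H_y>0$, and let $\tau(w)$ be the ordinary trace of $\nabla_w$ on $H_y$. Taking determinants gives
\[
e(n\lambda(y))\exp\tau(\lambda'')=c(\lambda)^n\qquad(\lambda\in N).
\]
On taking absolute values, we see that $n$ determines the real part of $\tau$. Hence it determines the complex linear form $\tau$, and then the point $ny\in V/\Lambda$. As $n$ is at most the total rank of $E$, the claim follows.

Near any point, choose a $(0,1)$-form $\omega$ with $\dbar\omega=2\pi iB$. Adding $\omega$ to all connections makes them flat and does not change the $\Hom$ complexes. A finite rank flat $\dbar$-superconnection is locally isomorphic to the Dolbeault complex of a complex of holomorphic vector bundles; see \cite[\S4.1]{Bl1} and \cite[Chapter 5]{BSW}. So a perfect module $E$ of finite support gives complexes $E(y)$ over the local rings $\Oc_y$, with cohomology of finite length. For two such modules, the local morphisms form a complex of fine sheaves which is exact off a finite set. Therefore
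\begin{equation}\label{local}
\Ext^*(E,E')=\bigoplus_y\Ext^*_{\Oc_y}(E(y),E'(y)),
\end{equation}
compatibly with composition.

We finish with an argument of Bondal and Orlov \cite{BO}. Since $\Ext^0(E,E)=\C$, the support is one point $y$. Between any two nonzero $\Oc_y$-modules of finite length there is a nonzero map factoring through the residue field. Apply this to the top and bottom cohomology of $E(y)$. Since $\Ext^{<0}(E,E)=0$, they lie in the same degree. The resulting endomorphism is nonzero, hence invertible. So $E(y)$ is a shift of the residue field.

By \eqref{local}, an $M$-point is now determined by its support and its degree. Twisting by $(x,\xi)$ moves the support by $x$. This proves (1) and (2). If $\ob_E(x,\xi)=0$, then Lemma \ref{integrate} and (2) give $tx\in\Lambda$ for all real $t$, so $x=0$. The map in (3) is thus injective. By \eqref{local}, its target has the same complex dimension $g$ as its source.
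\end{proof}

\subsection{The classification}

We can now state the main result.

\begin{thm}\label{main}
Let $\As$ and $\As'$ be any two tori, with lattices $\Gamma$ and $\Gamma'$.
\begin{enumerate}
\item Every invertible kernel $X$ from $\As$ to $\As'$ is perfect. It gives an equivalence $D(\As)\to D(\As')$, which restricts to an equivalence $\Ho\Pc_\As\to\Ho\Pc_{\As'}$.
\item Such a kernel has a unique type $f_X$. This map is a Hodge isometry, and $f_{X\circ X'}=f_{X'}f_X$.
\item For every Hodge isometry $f:\Gamma\to\Gamma'$ there are invertible kernels of type $f$. The group $\Z\times\Gamma'_\R/\Gamma'$ acts simply transitively on their isomorphism classes, by $X\mapsto X_{(0,v')}[k]$.
\end{enumerate}
In particular, $\As$ and $\As'$ are related by an invertible kernel if and only if their lattices are Hodge isometric, and there is an exact sequence
\[
0\to\Z\times\Gamma_\R/\Gamma\to\DPic(\As)\to U(\Gamma)\to1.
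\]
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{finite}.

For (2), we begin with the diagonal. It has type $1$, so by Corollary \ref{exist} it is an $M$-point of $\As^\op\times\As$ for $M=\{(-\gamma,\gamma):\gamma\in\Gamma\}$. By Proposition \ref{points}, the map $v\mapsto\ob_\Delta(v,0)=\ob_\Delta(0,v)$ is a bijection from $\Gamma_\R$ to $\Ext^1(\Delta,\Delta)$. Also, $\Delta_{(v,0)}\cong\Delta_{(0,v)}$ is isomorphic to $\Delta$ exactly when $v\in\Gamma$.

Now let $X$ be invertible. The equivalence $-\circ X$ sends $\Delta_\As$ to $X$, and commutes with twists and with $\ob$ in the first variable. The equivalence $X\circ-$ sends $\Delta_{\As'}$ to $X$, and does the same in the second variable. Hence both maps
\[
\Gamma_\R\xrightarrow{\ \ob_X(\cdot,0)\ }\Ext^1(X,X)\xleftarrow{\ \ob_X(0,\cdot)\ }\Gamma'_\R
\]
are complex linear bijections. So $X$ has a unique type $f$, which is a complex linear isomorphism.

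As $X$ is perfect, Lemma \ref{integrate}(1) gives $X_{(v,0)}\cong X_{(0,fv)}$. The left side is isomorphic to $X$ exactly when $v\in\Gamma$, and the right side exactly when $fv\in\Gamma'$. Thus $f\Gamma=\Gamma'$. For $\gamma\in\Gamma$, we can therefore apply Lemma \ref{integrate}(2) to $X$ and the lattice vector $(-\gamma,f\gamma)$. It gives
\[
q'(f\gamma)-q(\gamma)=0.
\]
So $f$ is a Hodge isometry. The composition rule is in Lemma \ref{transport}.

In (3), existence is Corollary \ref{exist}. Twists and shifts of $X$ are again invertible of type $f$, since $X_{(0,v')}\cong X\circ\Delta_{(0,v')}$ and $\Delta_{(0,v')}$ has inverse $\Delta_{(0,-v')}$. Every invertible kernel of type $f$ is an $M$-point for $M=\{(-\gamma,f\gamma):\gamma\in\Gamma\}$. The map $(v,v')\mapsto fv+v'$ identifies the quotient of $\Gamma_\R\oplus\Gamma'_\R$ by $M_\R+(\Gamma\oplus\Gamma')$ with $\Gamma'_\R/\Gamma'$. Parts (1) and (2) of Proposition \ref{points} now say that the action is simply transitive. The exact sequence is the case $\As=\As'$.
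\end{proof}

For $\theta=\theta'=0$, this is the criterion of Kapustin and Orlov for equivalences given by kernels, now for all complex tori and all real $B$-fields. In general, the partners of $\As$ are exactly the tori which come from frames of its lattice. We can use this to say precisely how far the duality of \cite{Bl2} reaches.

\begin{cor}
The following conditions on a torus $\As$ are equivalent.
\begin{enumerate}
\item There is an invertible kernel from $\As$ to a torus with $\theta=0$.
\item There is an invertible kernel from $\As$ to a torus with $B=0$.
\item The lattice $\Gamma$ has a Lagrangian sublattice $M$ with $M_\R$ invariant under $\Jc$.
\end{enumerate}
For every $g\ge2$ there are tori which satisfy none of them.
\end{cor}

\begin{proof}
If $\theta=0$ we may take $M=N$, and if $B=0$ we may take $M=\Lambda$. By Theorem \ref{main}, each of (1) and (2) therefore implies (3). Conversely, given $M$, a frame $(\Lambda,M_\R)$ comes from a torus with $\theta=0$, and a frame $(M,K)$ comes from one with $B=0$.

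Fix $(\Gamma,q)$. The orthogonal complex structures form the manifold $O(2g,2g)/U(g,g)$, of real dimension $4g^2-2g$. Those which admit a frame form a nonempty open subset. Those which preserve a given $M_\R$ are parametrized by a complex structure on $V$ and a form $B$, so they form a submanifold of dimension $2g^2+g(g-1)$. This is smaller when $g\ge2$, and there are only countably many $M$.
\end{proof}

\end{document}
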